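```latex
\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Cr}{cr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{Quadratic crossing numbers of random and bounded-degree simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every drawing of a bounded-degree expander, or of a random graph of large average
degree, a positive fraction of the pairs of edges cross. We prove analogues of both facts
for $d$-dimensional complexes mapped continuously to $\R^{2d}$, for every $d$.
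The Linial--Meshulam complex has crossing number $\Theta(p^2n^{2d+2})$ as soon as
$p\geq C_d/n$, and this range is optimal up to the constant. The $d$-skeleton of a
bounded-degree cosystolic expander of large dimension has crossing number quadratic in
its size. In particular, there are complexes of bounded degree with quadratic crossing
number in every dimension.
\end{abstract}

\section{Introduction}

There are two classical sources of lower bounds for the crossing number of a graph.
The crossing lemma uses density, and gives the right order for dense graphs.
Leighton's method uses expansion, and gives the right order for typical sparse graphs.
Hubard, Ndiaye and Sol\'e-Pi~\cite{HNS} recently developed the first of these for
simplicial complexes. This paper concerns the second.

We follow the notation of~\cite{HNS}. Thus $X(i)$ is the set of $i$-faces of a complex
$X$ and $X_{(i)}$ is its $i$-skeleton. If $X$ has dimension $d$, a \emph{drawing} is a
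generic piecewise linear (PL) map $X\to\R^{2d}$. Minimizing over drawings, we count
\begin{itemize}
\item double points, to obtain the crossing number $\Cr(X)$;
\item pairs of vertex-disjoint $d$-faces whose images meet, to obtain $\Cr_\iota(X)$;
\item pairs of vertex-disjoint $d$-faces that cross an odd number of times, to obtain
$\Cr_2(X)$.
\end{itemize}
The versions of $\Cr$ for geodesic drawings on the sphere and for facewise affine drawings
are $\Cr_{\mathbb S^{2d}}$ and $\Cr_{\R^{2d}}$. We have
\begin{equation}\label{eq:chain}
\Cr_2(X)\leq\Cr_\iota(X)\leq\Cr(X)\leq\Cr_{\mathbb S^{2d}}(X)\leq\Cr_{\R^{2d}}(X)
\leq\binom{|X(d)|}{2}.
\end{equation}
A close PL approximation of a continuous map keeps disjoint images disjoint. Hence a
lower bound for $\Cr_\iota$ applies to all continuous maps.

\subsection{Crossing numbers of sparse graphs}

Leighton~\cite{Leighton} deduced from the planar separator theorem that a bounded-degree
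expander on $n$ vertices has crossing number $\Omega(n^2)$. In the same way, Pach and
T\'oth~\cite{PT} showed that $G(n,p)$ has crossing number $\Theta(p^2n^4)$ once $np$
exceeds a constant; see also Spencer and T\'oth~\cite{ST}. For pairs of crossing edges,
Kolman and Matou\v sek~\cite{KM} obtained Leighton's bound up to logarithmic factors,
and Lee's separator theorem for string graphs~\cite{Lee} removes these factors.

These arguments rest on separation in the plane or on routing along short paths.
For $d\geq2$, a $d$-complex does not separate $\R^{2d}$, and cycles in a sparse complex
need not have small fillings.

\subsection{Random complexes}

The Linial--Meshulam complex $\Delta_d(n,p)$ has $n$ vertices, all faces of dimension
less than $d$, and each $d$-face independently with probability $p$.
Wagner~\cite{Wagner} proved that its threshold for embeddability in $\R^{2d}$ is
$p=\Theta(1/n)$. It is shown in~\cite{HNS} that when $pn^d\to\infty$, its rectilinear
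and spherical crossing numbers are asymptotically $p^2$ times those of the complete
complex. That proof uses semi-algebraic regularity and does not apply to curved faces.

For arbitrary drawings one has the crossing lemma~\cite{HNS}, which comes from
Adiprasito's linear bound for embeddable complexes~\cite{Adi}; the linear bound was
recently extended to the mod~$2$ van Kampen class in~\cite{Links}. The crossing lemma
gives $\Omega(p^{d+2}n^{2d+2})$ crossings. Near the threshold this is linear in the number
of $d$-faces. We show that the truth is quadratic.

\begin{theorem}\label{thm:random}
For every $d\geq1$ there are $c_d,C_d>0$ such that, if $p\geq C_d/n$ and
$X\sim\Delta_d(n,p)$, then with high probability
\[\Cr_\iota(X)\geq c_d\,p^2n^{2d+2}.\]
Consequently $\Cr_\iota(X)$, $\Cr(X)$, $\Cr_{\mathbb S^{2d}}(X)$ and $\Cr_{\R^{2d}}(X)$
are all of order $p^2n^{2d+2}$.
\end{theorem}

By Wagner's theorem the range is optimal up to the value of $C_d$. As $np$ passes from a
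small constant to a large one, the complex goes from being embeddable to having a positive
fraction of all pairs of $d$-faces intersect under every continuous map.

We deduce Theorem~\ref{thm:random} from a deterministic statement. Put $q=d+1$, take
disjoint $n$-sets $V_1,\dots,V_q$, and identify $K=V_1\times\dots\times V_q$ with the set
of $d$-faces of the complete $q$-partite complex. Call a function on a product of sets a
\emph{cylinder function} if it is independent of some coordinate. A sum of cylinder
functions with values in an abelian group is a \emph{coboundary}; this is the usual
notion for top-dimensional cochains of a complete partite complex. Write $\E_Y$ and
$\Prob_Y$ for uniform averages over $Y$. A nonempty set $Y\subset K$ is
\emph{$\lambda$-uniform} if
\begin{itemize}
\item[(U1)] $|\E_Y[gh]-\E_K[gh]|\leq\lambda$ for all cylinder functions
$g,h\colon K\to[-1,1]$;
\item[(U2)] $\Prob_K(\phi\neq0)\leq\Prob_Y(\phi\neq0)+\lambda$ for every coboundary
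$\phi\colon K\to\R/\Z$.
\end{itemize}

\begin{theorem}\label{thm:uniform}
For every $d\geq1$ there is $\varepsilon>0$ such that, if $n\geq1/\varepsilon$ and
$Y\subset K$ is $\varepsilon$-uniform, then the complex $X$ generated by $Y$ satisfies
$\Cr_\iota(X)\geq\varepsilon|Y|^2$.
\end{theorem}

\subsection{Complexes of bounded degree}

Gundert~\cite{Gundert} bounded the affine crossing number of certain expanding complexes.
Wagner and Wild~\cite{WW} proved an equivariant form of Gromov's overlap
theorem~\cite{Gromov}, and deduced that sufficiently thick spherical buildings have
quadratic crossing number. These complexes have unbounded degree. The problem of finding
examples of bounded degree arises from this line of work (see also~\cite{Wild}), and to
our knowledge it was open for every $d\geq2$.

Write $|\phi|$ for the size of the support of a cochain. We use unreduced cohomology, so
the only $0$-coboundary is $0$. Consider a sequence of complexes $Z$ whose numbers of
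vertices $n$ tend to infinity. We call it a \emph{bounded-degree expander up to degree
$m$} if there are constants $Q,L,\gamma>0$ such that each vertex lies in at most $Q$ faces
and, for $0\leq k\leq m$ and coefficients in any finite $\F_2$-vector space,
\begin{itemize}
\item[(E1)] every $k$-coboundary $\phi$ equals $\delta\psi$ for some $\psi$ with
$|\psi|\leq L|\phi|$;
\item[(E2)] every $k$-cocycle $\phi$ with $|\phi|<\gamma n$ is a coboundary.
\end{itemize}
This is cosystolic expansion. For every $m$, it holds for the Ramanujan complexes
of~\cite{LSV} of sufficiently large fixed dimension and thickness. For coefficients
in $\F_2$ this is the theorem of Evra and Kaufman~\cite{EK}. For arbitrary abelian
coefficients, with constants independent of the group, see Kaufman and Mass~\cite{KaM} and
Dikstein and Dinur~\cite{DD}. The weighted norms in those papers agree with $|\phi|/n$ up
to constant factors, since the complexes are pure and have bounded degree.

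\begin{theorem}\label{thm:expander}
For every bounded-degree expander up to degree $2d+1$ there is $c>0$ such that all its
sufficiently large members $Z$ satisfy $\Cr_2(Z_{(d)})\geq cn^2$.
\end{theorem}

\begin{corollary}
For every $d\geq1$ there are arbitrarily large $d$-complexes $X$ of bounded degree for
which all five crossing numbers in~\eqref{eq:chain} are of order $|X(d)|^2$.
\end{corollary}

\subsection{The method and its limits}

The criterion of Wagner and Wild requires mod~$2$ coboundary expansion of the deleted join
of $X$, up to its top dimension. In the top dimension this is a robustness property of a
tensor product of codes, and such properties need not pass from the factors to the
product~\cite{Valiant}. We avoid this condition in two different ways.

For Theorem~\ref{thm:expander} we work in the square of the higher-dimensional complex
$Z$. The crossings of $d$-faces form only the middle component of the intersection cocycle
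there. If this component is small, the cocycle nearly splits into a cocycle and its mirror
image. A K\"unneth lemma for small cochains then allows a descent in the style
of~\cite{Gromov,WW}.

A sparse random complex comes with no higher faces. Here we treat the top dimension over
$\R$, where Garland's spectral method~\cite{Garland} applies to the join after a pruning.
The van Kampen class is torsion, so this alone gives no contradiction. But reducing the
resulting real cochain modulo $\Z$ produces a coboundary in each variable separately, and
(U2) transfers its vanishing to the complete partite complex.

Our constants are not sharp. We also make no progress on the exact higher-dimensional
Harary--Hill conjecture of~\cite{HNS}, whose case $d=1$ is now a
theorem~\cite{OpenAI,SS}. The following remains open.

\begin{question}
Let $d\geq2$ and $np\to\infty$. Is $\Cr(\Delta_d(n,p))$ asymptotically $p^2$ times the
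crossing number of the complete $d$-complex on $n$ vertices?
\end{question}

\section{Expanders of bounded degree}

\subsection{Negligible cochains on the square}

Fix a bounded-degree expander up to degree $2d+1$. All cochains in this section are
sequences of cochains, one for each complex, and all assertions concern sufficiently large
$n$. A cellular $\F_2$-cochain on $Z\times Z$ is \emph{negligible} if its support has size
$o(n^2)$. By bounded degree, the coboundary of a negligible cochain is negligible.

A $k$-cochain $\phi$ has components $\phi^{i,j}\colon Z(i)\times Z(j)\to\F_2$ with
$i+j=k$. We have $\delta=\delta'+\delta''$, where $\delta'$ and $\delta''$ act on the first
and second variable. The functions $\phi^{i,j}(\cdot,\tau)$ are the \emph{columns} of
$\phi^{i,j}$.

\begin{lemma}\label{lem:kunneth}
For $0\leq k\leq2d+1$, every negligible $k$-cocycle on $Z\times Z$ is the coboundary of a
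negligible cochain. In particular, a negligible $0$-cocycle is zero.
\end{lemma}

\begin{proof}
Let $\phi$ be a negligible $k$-cocycle whose components with first index greater than $i$
vanish, and put $j=k-i$. We remove $\phi^{i,j}$ by adding the coboundary of a negligible
cochain, keeping the higher components zero. Doing so for $i=k,k-1,\dots,0$ proves the
lemma.

The equation $\delta\phi=0$ gives
\[\delta'\phi^{i,j}=0,\qquad \delta''\phi^{i,j}=\delta'\phi^{i-1,j+1}.\]
By the first identity, the column at $\tau\in Z(j)$ is a cocycle. Let
$h(\tau)\in\Gamma:=H^i(Z;\F_2)$ be its class. By the second identity, $h$ is a $j$-cocycle
of $Z$ with coefficients in $\Gamma$. A column with nonzero class has support at least
$\gamma n$ by (E2), so $|h|=o(n)$. Applying (E2) and (E1) with coefficients in $\Gamma$,
we get $h=\delta u$ with $|u|=o(n)$. If $j=0$ this means $h=0$, and we skip the next step.

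Let $\psi$ be a cochain of bidegree $(i,j-1)$ whose column at $\rho$ is a cocycle
representing $u(\rho)$, chosen to be zero when $u(\rho)=0$. It has $o(n)$ nonzero columns,
so it is negligible. Also $\delta\psi=\delta''\psi$ has bidegree $(i,j)$, and its columns
have classes $h(\tau)$. Add $\delta\psi$ to $\phi$.

Now every column of $\phi^{i,j}$ is a coboundary. If $i=0$, then $\phi^{i,j}=0$. Otherwise,
(E1) applied to each column gives $\phi^{i,j}=\delta'\psi'$ with $\psi'$ of bidegree
$(i-1,j)$ and $|\psi'|\leq L|\phi^{i,j}|$. Adding $\delta\psi'$ completes the step.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Suppose not. Passing to a subsequence, we have drawings $f$ of $Z_{(d)}$ in which $o(n^2)$
vertex-disjoint pairs cross oddly. Extend $f$ to a PL map on $Z$ and perturb it, without
changing these parities, so that its first $k$ coordinates form a map in general position
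for every $k\leq2d$. Put $g(x,y)=f(x)-f(y)$, and let $T$ exchange the factors of
$Z\times Z$.

Let $\sigma\times\tau$ be a $k$-cell with $\sigma$ and $\tau$ vertex-disjoint. For
$k\leq2d$, let $z_k(\sigma\times\tau)$ be the parity of the number of its points with
$g_1=\dots=g_k=0$. For $k<2d$, let $\alpha_k(\sigma\times\tau)$ be the parity of the number
of those points that also have $g_{k+1}>0$. On such cells,
\[z_0=1,\qquad Tz_k=z_k,\qquad\text{and, for $k<2d$,}\qquad
(1+T)\alpha_k=z_k,\qquad\delta\alpha_k=z_{k+1}.\]
The middle two identities hold because $g\circ T=-g$. The last one counts the endpoints of
the compact $1$-manifold $\{g_1=\dots=g_k=0,\ g_{k+1}\geq0\}$ in a $(k+1)$-cell.

Extend these cochains by zero to the $O(n)$ remaining cells, and write $\approx$ for
equality up to a negligible cochain. By assumption $z_{2d}^{d,d}\approx0$. Define
\[\alpha_{2d}=\sum_{i>d}z_{2d}^{i,2d-i}.\]
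Then $\delta\alpha_{2d-1}\approx z_{2d}\approx(1+T)\alpha_{2d}$, and therefore
$\delta\alpha_{2d}+T\delta\alpha_{2d}\approx0$. The first summand lives in bidegrees
$(i,j)$ with $i\geq d+1$, and the second in bidegrees with $j\geq d+1$. Since $i+j=2d+1$,
their supports are disjoint, so $\delta\alpha_{2d}\approx0$. Setting $\alpha_k=0$ for
$k>2d$, we have
\begin{equation}\label{eq:descent}
(1+T)\alpha_0\approx1,\qquad\delta\alpha_k\approx(1+T)\alpha_{k+1}\quad(k\geq0).
\end{equation}

We make the second relation exact by downward induction. It is exact for $k>2d$. If it is
exact for $k+1$, then $\delta\alpha_k+(1+T)\alpha_{k+1}$ has coboundary
$(1+T)^2\alpha_{k+2}=0$, so it is a negligible cocycle. By Lemma~\ref{lem:kunneth}, a
negligible change of $\alpha_k$ makes it zero, and this preserves~\eqref{eq:descent}.

At the end, $1+(1+T)\alpha_0$ is a negligible $0$-cocycle, so it vanishes. But its value at
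a diagonal vertex $(v,v)$ is $1+2\alpha_0(v,v)=1$, a contradiction.
\end{proof}

\section{Real coboundaries with small support}

Let $Y\subset K$ satisfy (U1). Put $N=2q$ and regard $K\times K$ as a product with $N$
coordinates, divided into two \emph{halves}. Let $\mu$ be the uniform probability measure
on $\Omega=Y\times Y$, and fix $\eta=1/(4N)$. From now on, implicit constants depend only
on $d$. The goal of this section is the following.

\begin{proposition}\label{prop:real}
Let $x\colon K\times K\to\R$ be a coboundary with $\mu(x\neq0)\leq\beta$. Then
$x=a_1+\dots+a_N$ on $K\times K$, where $a_i$ is independent of coordinate $i$ and
$\mu(a_i\neq0)=O(\beta+\lambda)$.
\end{proposition}

\subsection{Closing up a small set}

For a nonempty $I\subset[N]$, an \emph{$I$-flat} is a maximal set of points of $\Omega$ that
agree outside $I$. We regard $I$ as part of the data of the flat and call $|I|$ its
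dimension. An $I'$-flat $F'$ is \emph{above} an $I$-flat $F$ if $I'\supsetneq I$ and
$F'\supset F$. A $\{k\}$-flat is a \emph{$k$-line}. Let $E_I$ be the operator that averages
over $I$-flats, and let $E_\emptyset$ be the identity.

\begin{lemma}\label{lem:mix}
If $g$ is the indicator of a union of $k$-lines and $k\notin I$, then
$\|E_Ig-E_{I\cup\{k\}}g\|_{L^1(\mu)}\leq2\lambda$.
\end{lemma}

\begin{proof}
Say $k$ lies in the first half. Averaging in the second half is an $L^1$-contraction that
commutes with averaging in the first. So we may assume that $I$ lies in the first half, fix
the second half, and work on $Y$. If $I=\emptyset$, both terms equal $g$.

Otherwise, extend $g$ to a function $K\to\{0,1\}$ independent of coordinate $k$. Let
$\bar g$ be its average in $K$ over the coordinates in $I$; it is independent of
$I\cup\{k\}$. Let $h$ be the sign of $E_Ig-\bar g$, extended to a function $K\to[-1,1]$
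independent of $I$. Then $\E_K[(g-\bar g)h]=0$, and (U1) gives
\[\E_Y|E_Ig-\bar g|=\E_Y[(g-\bar g)h]\leq\lambda.\]
Applying $E_{I\cup\{k\}}$, which fixes $\bar g$, also gives
$\E_Y|E_{I\cup\{k\}}g-\bar g|\leq\lambda$.
\end{proof}

The hierarchy of thresholds in the next proof is modelled on the fat faces of~\cite{EK}.
Here the construction is iterated until it stabilizes.

\begin{lemma}\label{lem:closure}
Every $S\subset\Omega$ lies in a set $R\subset\Omega$ with $\mu(R)=O(\mu(S)+\lambda)$ such
that every line $\ell\not\subset R$ has $|\ell\cap R|<\eta|\ell|$.
\end{lemma}

\begin{proof}
Put $\theta_j=\eta(4N)^{1-j}$ and $R_0=S$. Obtain $R_{t+1}$ from $R_t$ by adding every flat
$F$ with $\mu(R_t\mid F)\geq\theta_{\dim F}$. Let $t(F)\in\{0,1,\dots,\infty\}$ be the
first time at which this inequality holds. The set $R=\bigcup_tR_t$ has the required
property on lines, and it remains to bound its measure.

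Call $F$ \emph{primary} if $t(F)<\infty$ and $t(F)<t(F')$ for every $F'$ above $F$. Every
flat $F$ with $t(F)<\infty$ is contained in a primary flat $G$ with $t(G)\leq t(F)$. Hence
$R_t$ is the union of $S$ and the primary flats $G$ with $t(G)<t$. Let $P_j$ be the union of
$S$ and the primary flats of dimension at most $j$, so that $P_0=S$ and $P_N=R$.

Fix $I$ of size $j$. For $k\notin I$, let $C_k$ be the union of the $k$-lines $\ell$ such
that $\ell\subset R_t$ for some $t<t(F')$, where $F'$ is the $(I\cup\{k\})$-flat containing
$\ell$. By the definition of $t(F')$,
\begin{equation}\label{eq:light}
\mu(C_k\mid F')<\theta_{j+1}\quad\text{for every $(I\cup\{k\})$-flat $F'$.}
\end{equation}
Let $F$ be a primary $I$-flat, let $t=t(F)$, and let $z\in(F\cap R_t)\setminus P_{j-1}$.
Then $z$ lies in a primary $J$-flat $G$ with $|J|\geq j$ and $t(G)<t$. As $G\neq F$, there
is $k\in J\setminus I$. The $k$-line through $z$ lies in $G\subset R_t$, so $z\in C_k$
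because $F$ is primary. It follows that
\[\mu(P_{j-1}\mid F)\geq\frac{\theta_j}{2}\qquad\text{or}\qquad
\mu(C_k\mid F)\geq\frac{\theta_j}{2N}=2\theta_{j+1}\ \text{ for some }k\notin I.\]
The $I$-flats of the first kind have total measure at most $2\mu(P_{j-1})/\theta_j$.
By~\eqref{eq:light} and Lemma~\ref{lem:mix}, those of the second kind have total measure at
most $2N\lambda/\theta_{j+1}$. Summing over $I$ gives $\mu(P_j)=O(\mu(P_{j-1})+\lambda)$,
and $N$ iterations finish the proof.
\end{proof}

\subsection{Garland's method on the pruned join}

We use two classical results.
\begin{itemize}
\item \emph{Grothendieck's factorization theorem} (see~\cite{Pisier}). Let $B$ be a real
matrix and let $c(B)$ be the maximum of $u^\top Bv$ over vectors with entries in $[-1,1]$.
There are probability vectors $s,s'$ such that, for all real vectors $u,v$,
\[|u^\top Bv|\leq2c(B)\Bigl(\sum_is_iu_i^2\Bigr)^{1/2}\Bigl(\sum_js'_jv_j^2\Bigr)^{1/2}.\]
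\item \emph{Garland's vanishing theorem}~\cite{Garland,BS}. Let $\Sigma$ be a finite pure
complex of d```
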